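# A short proof of bulk diffusion for the exclusion process with site disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Quastel's theorem on the quenched hydrodynamic limit of the exclusion process with site disorder, in every dimension. It includes the continuity of the diffusion matrix on $[0,1]$ and uniqueness for the limit equation. The main new tool is an explicit observable whose equilibrium mean does not depend on the disorder, and whose discrete gradient is exactly a sum of currents. It replaces the long-jump renormalization and makes the mixing hypothesis unnecessary.

## 1. Introduction

### The theorem

Let $d\ge1$, and let $\alpha=(\alpha_x)_{x\in\mathbb Z^d}$ be a bounded, stationary, ergodic field with law $\mathbb P$. On the discrete torus $\mathbb T_N=\{0,\dots,N-1\}^d$, a particle at $x$ jumps to an empty neighbouring site $y$ at rate $N^2(1+e^{\alpha_y-\alpha_x})$. The occupation numbers are $\eta_x(t)\in\{0,1\}$, and
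$$\pi^N_t=N^{-d}\sum_x\eta_x(t)\,\delta_{x/N}.$$

For $0<m<1$, let $\langle\cdot\rangle_m$ be the product measure under which site $x$ is occupied with odds $e^{\alpha_x+\lambda(m)}$, where $\lambda(m)$ is determined by $\mathbb E\langle\eta_0\rangle_m=m$. Shifts act on both $\eta$ and $\alpha$, by $(\tau_x\eta)_y=\eta_{x+y}$. Define $D(m)=\sigma(m)\lambda'(m)$, where $\sigma(m)$ is the symmetric matrix with
$$\beta\cdot\sigma(m)\beta=\inf_g\sum_{i=1}^d\mathbb E\Big\langle\Big(\beta_i(\eta_{e_i}-\eta_0)-\sum_v\big[\tau_vg(\eta^{0,e_i})-\tau_vg(\eta)\big]\Big)^2\Big\rangle_m .\tag{1.1}$$
Here $g$ ranges over local functions of $(\alpha,\eta)$, and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Define $D(0)$ by the classical homogenization formula for a single particle,
$$\beta\cdot D(0)\beta=\frac1{\mathbb Ee^{\alpha_0}}\inf_{U(\alpha)}\sum_{i=1}^d\mathbb E\big[(e^{\alpha_0}+e^{\alpha_{e_i}})(\beta_i+\tau_{e_i}U-U)^2\big].\tag{1.2}$$
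Define $D(1)$ by the same formula for the field $-\alpha$.

Fix $T>0$. A *weak solution* of
$$\partial_tm=\nabla\cdot D(m)\nabla m,\qquad m(0,\cdot)=m_0,\tag{1.3}$$
is a $[0,1]$-valued function $m\in L^2(0,T;H^1(\mathbb T^d))$ such that, for all smooth $\varphi$ and all $t\le T$,
$$\int m_t\varphi_t-\int m_0\varphi_0=\int_0^t\!\!\int\big(m\,\partial_s\varphi-\nabla\varphi\cdot D(m)\nabla m\big).$$

**Theorem.** Let $m_0:\mathbb T^d\to[0,1]$ be measurable.

**(a)** $D$ is continuous and positive definite on $[0,1]$.

**(b)** Equation (1.3) has exactly one weak solution $m$. It satisfies $\int_0^T\!\int|\nabla m|^2/(m(1-m))<\infty$.

**(c)** For $\mathbb P$-almost every $\alpha$ the following holds. If $\pi_0^N\to m_0(u)\,du$ in probability, then $\pi^N\to m(t,u)\,du$ in probability in the Skorokhod space of measure-valued paths on $[0,T]$.

In [Q], formulas (1.1) and (1.2) carry a factor 2. This corresponds to summing the generator over ordered pairs of neighbours, which doubles the speed.

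### Previous work

The theorem is due to Quastel [Q, Theorem 1], for smooth $m_0$ and under a quantitative mixing condition on $\alpha$. Faggionato and Martinelli [FM] proved the limit for i.i.d. fields in $d\ge3$. For general profiles they assumed that $D$ extends continuously to $[0,1]$ and that (1.3) has a unique solution. Both papers build on Varadhan's nongradient method [V]. The quantitative approach of Funaki, Gu and Wang [FGW] treats homogeneous Bernoulli equilibria and disorder on the bonds. I know of no proof other than [Q] that covers site disorder in all dimensions.

### What is new

The nongradient method replaces the current by a multiple of $\eta_0-\eta_{e}$. With site disorder this difference has nonzero equilibrium mean, and it is multiplied by $N$. Quastel overcomes this by renormalizing long-jump currents up to the scale $N^{2/(d+2)}$, where mixing controls the fluctuations of the field.

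The present proof differs in three ways.

1. **An exact identity removes this obstacle.** For each polynomial $P$, Lemma 1 constructs a function $H$ whose equilibrium mean is $P(e^\lambda/(1+e^\lambda))$ in *every* environment, and for which $H-\tau_eH$ is a rapidly convergent sum of currents. No mesoscopic scale, renormalization, equivalence of ensembles or mixing is needed.
2. **One compactness lemma gives both Fick's law and the continuity of $D$**, including at the endpoints (Lemma 6). It replaces the eigenvalue perturbation theory, the central limit variance computations and the separate low-density analysis.
3. **Uniqueness is derived from continuity of $D$ alone**, by the method of Chen and Perthame [CP]. The Hölder estimate for $D$ in [Q] is therefore not needed.

Several auxiliary statements are known, and all are proved here. Lemma 2 is the moving particle lemma of [Q]. The inequality in Lemma 3 is due to Caputo [C]; our proof is a form of path coupling [BD]. Proposition 4 is Varadhan's theorem on closed forms, and its proof follows his scheme [V, KL, Q]. Section 5 contains the one-block and two-block estimates of [GPV]. Lemma 6 is in the spirit of two-scale convergence [A]. Only textbook results are used without proof.

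## 2. Currents and an exact gradient

Adding a constant to $\alpha$ changes neither the dynamics nor $D$. We may thus assume that $w_x:=e^{\alpha_x}\in[1,M]$, with $M>1$. We work on the compact space $\Omega$ of pairs $(w,\eta)$ on $\mathbb Z^d$.

A *local* function is a continuous function of finitely many coordinates. A function is *$xy$-free* if it does not depend on $\eta_x$ or $\eta_y$. We write $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, $|x|$ for the $\ell^1$ norm, and $\operatorname{Av}$ for an arithmetic mean. Unless stated otherwise, constants $C$ depend only on $d,M,T$.

Put
$$\partial_xF=F|_{\eta_x=1}-F|_{\eta_x=0},\qquad \partial_{xy}F=F|_{\eta_x=1,\eta_y=0}-F|_{\eta_x=0,\eta_y=1}.$$
Then
$$\partial_{xy}F=\partial_xF-\partial_yF\quad\text{on }\{\eta_x=\eta_y\}.\tag{2.1}$$

**Equilibria.** We use the parameter $\theta=e^\lambda/(1+e^\lambda)$ and allow all $\theta\in[0,1]$. Let
$$r_x=(1-\theta+\theta w_x)^{-1}\in[1/M,1].$$
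Under $P_\theta$, the field $w$ has law $\mathbb P$ and, given $w$, the $\eta_x$ are independent with
$$P_\theta(\eta_x=1\mid w)=\theta w_xr_x,\qquad P_\theta(\eta_x=0\mid w)=(1-\theta)r_x.$$
The measure $P_\theta$ is weakly continuous in $\theta$. It is ergodic, being a factor of the product of $\mathbb P$ with an i.i.d. field. The density $\bar m(\theta)=E_\theta\eta_0$ satisfies $\bar m'(\theta)=\mathbb E[w_0r_0^2]>0$, so it has a smooth inverse $\vartheta:[0,1]\to[0,1]$.

**Currents.** Adapting a factorization from [Q], set
$$\zeta_x=\eta_x/w_x,\qquad \xi_x=1-\eta_x,\qquad s_x=\zeta_x+\xi_x\in[1/M,1],$$
$$j_{xy}=\zeta_x\xi_y-\xi_x\zeta_y=s_xs_y(\eta_x-\eta_y).$$
Given $w$, the means of $\zeta_x,\xi_x,s_x$ are $\theta r_x,(1-\theta)r_x,r_x$. Moreover
$$E_\theta[j_{xy}F\mid w]=\theta(1-\theta)\,r_xr_y\,E_\theta[\partial_{xy}F\mid w].\tag{2.2}$$
The process has generator $N^2L$, where
$$LF=-\sum_{x,i}(\tau_xW_i)\,\partial_{x,x+e_i}F,\qquad W_i=(w_0+w_{e_i})\,j_{0e_i}.\tag{2.3}$$

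Let $\mathcal V$ be the span of the functions $Gj_{xy}$ with $G$ local and $xy$-free. It contains $W_i$, and it contains $Lg$ for local $g$.

A *rapid series* is a sum $\sum_aG_aj_{0y_a}$ of such terms with $\sum_aR_a\|G_a\|_\infty<\infty$. Here $\Lambda_{R_a}$ is a box containing $y_a$ and the sites on which $G_a$ depends.

**Lemma 1 (exact gradients).** For each polynomial $P$ and each $i\le d$ there is $H=H_{P,i}\in C(\Omega)$ such that

- $E_\theta[H\mid w]=P(\theta)$ for all $w$ and $\theta$;
- $V_{P,i}:=H-\tau_{e_i}H$ is a rapid series.

Moreover, $H$ can be approximated by local functions supported in $\Lambda_R$ with uniform error exponentially small in $R$.

*Proof.* By linearity it suffices to treat $P(\theta)=\theta^n$ with $n\ge1$. Write $e=e_i$ and $y=ne$, and define
$$h=\sum_{k\ge0}\eta_{ky}\,s_{ky}\prod_{0\le l<k}(1-s_{ly}).$$
The weights $s_{ky}\prod_{l<k}(1-s_{ly})$ sum to one and are at most $q^k$, where $q=1-1/M$. Since $\eta_xs_x=\zeta_x$, independence gives
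$$E_\theta[h\mid w]=\theta\sum_{k\ge0}r_{ky}\prod_{l<k}(1-r_{ly})=\theta.$$
Also $h=s_0\eta_0+(1-s_0)\tau_yh$. Therefore
$$h-\tau_yh=s_0(\eta_0-\tau_yh)=\sum_{k\ge1}\Big(\prod_{0<l<k}(1-s_{ly})\Big)j_{0,ky}.\tag{2.4}$$

Take $H=\prod_{a=0}^{n-1}\tau_{ae}h$. The factors depend on disjoint sets of sites, so $E_\theta[H\mid w]=\theta^n$. Furthermore,
$$H-\tau_eH=(h-\tau_yh)\prod_{a=1}^{n-1}\tau_{ae}h,$$
and the last product involves no site of $\mathbb Zy$. Insert (2.4) and expand every factor. The term with indices $k_0,\dots,k_{n-1}$ has a coefficient bounded by $q^{\sum k_a-1}$ and radius at most $n(1+\sum k_a)$. So the series is rapid. Truncating the sum defining $h$ gives the last assertion. ∎

The function $h$ is the mean output of a rejection sampler. Hide the particle at $x$ with probability $1-1/w_x$, walk along the ray skipping hidden particles, and report the first occupation number seen. This is a variant of the "two-coin" Bernoulli factory [GLR].

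## 3. Two inequalities for cocycles

A *cocycle* on a set of sites is a family of $xy$-free functions $\omega_{xy}=-\omega_{yx}$, indexed by all pairs $x\ne y$, such that for distinct $x,y,z$,
$$\omega_{xy}+\omega_{yz}+\omega_{zx}=0\quad\text{a.s. on }\{\eta_x=\eta_y=\eta_z\}.\tag{3.1}$$
By (2.1), $(\partial_{xy}F)$ is a cocycle for every $F$. When three sites $x,y,z$ are given, $\omega^0$ and $\omega^1$ denote $\omega$ with these three occupation numbers all set to $0$ and all set to $1$, respectively.

In this section $w$ and $\theta$ are fixed, and $\|\cdot\|$ is the $L^2$ norm for $P_\theta(\cdot\mid w)$.

**Lemma 2 (moving particle).** For any cocycle and any distinct sites $x_0,\dots,x_n$,
$$\|\omega_{x_0x_n}\|\le C\sum_{k=1}^n\|\omega_{x_{k-1}x_k}\|.$$

*Proof.* Raising $w_{x_0}$ and $w_{x_n}$ to $M$ changes the measure by a density between $M^{-2}$ and $M^2$. So assume that both equal $M$.

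Let $Q_{xy}=\sqrt{r_xr_y}\,\|\omega_{xy}\|$. Conditioning on the value at a third site $z$ gives
$$Q_{xy}^2=r_xr_yr_z\big((1-\theta)\|\omega^0_{xy}\|^2+\theta w_z\|\omega^1_{xy}\|^2\big).$$
The formulas for $Q_{xz}$ and $Q_{zy}$ are the same, with $w_y$ and $w_x$ in place of $w_z$. By (3.1) and Minkowski's inequality,
$$Q_{xy}\le Q_{xz}+Q_{zy}\qquad\text{whenever }w_z\le\min(w_x,w_y).$$
Delete $x_1,\dots,x_{n-1}$ from the path one at a time, in increasing order of $w$. The sum of $Q$ along the path never increases. ∎

**Lemma 3 (potentials).** Let $0<\theta<1$, let $\Lambda$ be finite, and let $\omega$ be a cocycle on $\Lambda$ consisting of functions of $\eta_\Lambda$. There is a unique $F(\eta_\Lambda)$ that has mean zero given the number of particles and satisfies $\partial_{xy}F=\omega_{xy}$ for all $x\ne y$. Moreover,
$$\|F\|^2\le \frac{M}{|\Lambda|}\sum_{x\ne y}\|\omega_{xy}\|^2.$$

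*Proof.* Identify configurations with subsets of $\Lambda$, and write $A+x$ for $A\cup\{x\}$. Uniqueness holds because exchanges connect any two sets of equal size.

*Existence.* Use induction on $|\Lambda|$, and write $\Lambda=\Lambda'+z$. Apply the induction hypothesis separately on $\{\eta_z=0\}$ and $\{\eta_z=1\}$. After subtracting a gradient, we may assume $\omega_{xy}=0$ for $x,y\in\Lambda'$. Then (3.1) says that $\omega_{xz}=\omega_{yz}$ on $\{\eta_x=\eta_y\}$.

For $A\subsetneq\Lambda'$, the number $c(A)=\omega_{xz}(A)$ is therefore independent of $x\in\Lambda'\setminus A$. For distinct $x,y\in\Lambda'\setminus A$,
$$c(A+y)=\omega_{xz}(A+x+y)=\omega_{yz}(A+x+y)=c(A+x).$$
So $c(A)$ depends only on $|A|$. With $c(\Lambda')=0$, the function $-\eta_z\,c(\eta_{\Lambda'})$ has gradient $\omega$. Subtract its mean given the number of particles to obtain $F$.

*The bound.* Let $\mathcal A$ generate the chain in which each particle jumps to each empty site $y\in\Lambda$ at rate $w_y$. This chain is reversible for our measure, and its Dirichlet form is at most $M\sum\|\partial_{xy}F\|^2$. It suffices to show that its spectral gap is at least $|\Lambda|$ for each particle number.

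Let $\mathcal Af=-\gamma f$ with $f$ nonconstant. Choose $A$ and $x,x'\notin A$ to maximize $\Delta=f(A+x)-f(A+x')>0$. Split $\mathcal Af(A+x)-\mathcal Af(A+x')$ into three parts.

- Jumps of the extra particle contribute $-\Delta\sum_{y\notin A}w_y\le-(|\Lambda|-|A|)\Delta$.
- A jump from $z\in A$ to $y\notin A+x+x'$, made in both configurations, contributes at most $0$, by maximality of $\Delta$.
- For $z\in A$, the jump $z\to x'$ in the first configuration and the jump $z\to x$ in the second both lead to $B=A-z+x+x'$. Maximality gives $f(A+x')\le f(B)\le f(A+x)$. These two jumps therefore contribute
$$w_{x'}\big(f(B)-f(A+x)\big)-w_x\big(f(B)-f(A+x')\big)\le-\Delta.$$

Summing gives $-\gamma\Delta\le-|\Lambda|\Delta$. ∎

## 4. Stationary cocycles and the diffusion matrix

From now on $\|\cdot\|$ is the norm of $L^2(P_\theta)$. For $\theta\in[0,1]$, let $\mathcal K_\theta$ be the space of cocycles on $\mathbb Z^d$ with $\omega_{xy}\in L^2(P_\theta)$ and $\tau_v\omega_{xy}=\omega_{x+v,y+v}$. Give it the inner product
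$$(\omega,\omega')_\theta=\sum_iE_\theta\big[(w_0+w_{e_i})\,r_0r_{e_i}\,\omega_{0e_i}\omega'_{0e_i}\big],$$
with norm $\|\omega\|_\theta$. Integrating Lemma 2 over $w$ gives
$$\|\omega_{xy}\|\le C|x-y|\,\|\omega\|_\theta.\tag{4.1}$$
In particular, $\mathcal K_\theta$ is a Hilbert space. For $\beta\in\mathbb R^d$ and local $g$, it contains
$$\omega^{\beta,g}_{xy}=\beta\cdot(y-x)+\sum_v\partial_{xy}\tau_vg .$$

Suppose $g$ depends on finitely many $\eta_x$ but has arbitrary coefficients in $L^2(\mathbb P)$. Approximating the coefficients shows that $\omega^{\beta,g}$ is a limit of cocycles $\omega^{\beta,g'}$ with $g'$ local. So we may use such $g$ freely. For the same reason, requiring $g$ to be continuous does not affect (1.1).

**Proposition 4.** For every $\theta\in[0,1]$, the cocycles $\omega^{\beta,g}$ are dense in $\mathcal K_\theta$.

*Proof.* Let $\mathcal E$ be their closure, and let $\omega\in\mathcal K_\theta$.

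*Step 1: the case where every $\omega_{0e_i}$ depends only on $w$.* This case covers $\theta\in\{0,1\}$. By (3.1) and induction on $|x-y|$, every $\omega_{xy}$ depends only on $w$, and $\omega_{xy}=\omega_{xz}+\omega_{zy}$.

Put $\omega_{00}=0$ and $U_n=\operatorname{Av}_{y\in\Lambda_n}\omega_{0y}$. For $g=U_n\eta_0$ and $e=e_i$,
$$\omega^{0,g}_{0e}=U_n-\tau_eU_n=\omega_{0e}-\operatorname*{Av}_{y\in\Lambda_n}\omega_{y,y+e}.$$
By the ergodic theorem this tends to $\omega_{0e}-\mathbb E\omega_{0e}$ in $L^2$. Hence $\omega\in\mathcal E$.

*Step 2: a potential with controlled boundary terms.* Now let $0<\theta<1$. In the rest of this proof, constants may depend on $\theta$ and $\omega$. The operators $\partial_x$ and $\partial_{xy}$ are uniformly bounded on $L^2(P_\theta)$. Since $\partial_xF$ does not depend on $\eta_x$, (2.1) gives, for every $F$,
$$\|\partial_xF\|\le C\|\mathbf 1_{\{\eta_x=\eta_y\}}\partial_xF\|\le C\big(\|\partial_yF\|+\|\partial_{xy}F\|\big).\tag{4.2}$$

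Write $E^\Lambda=E_\theta[\,\cdot\mid w,\eta_\Lambda]$. For each $w$, apply Lemma 3 to the cocycle $E^{\Lambda_{2n}}\omega$ on $\Lambda_{2n}$. By (4.1), its potential satisfies $\|F\|^2\le Cn^{d+2}$. The functions $F_k=E^{\Lambda_k}F$ form a martingale, so we can choose $k\in[n,2n)$ with
$$\|F_{k+1}-F_k\|^2\le Cn^{d+1}.$$

Fix $e=e_i$, and let $\Sigma=\{x\in\Lambda_k:x_i=k\}$ be the corresponding face. For $x\in\Sigma$, set $y=x+e$ and $F^y=E^{\Lambda_k\cup\{y\}}F$. Jensen's inequality and (4.2) give
$$\|\partial_xF_k\|\le\|\partial_xF^y\|\le C\big(\|\partial_yF^y\|+1\big).$$
The functions $F^y-F_k=(\eta_y-\theta w_yr_y)\,\partial_yF^y$ are the projections of $F_{k+1}-F_k$ onto mutually orthogonal subspaces. Hence $\sum_{x\in\Sigma}\|\partial_xF_k\|^2\le Cn^{d+1}$. By Cauchy–Schwarz,
$$|\Lambda_k|^{-1}\sum_{x\in I}\|\partial_xF_k\|\le C\big(|I|/n^{d-1}\big)^{1/2}\qquad\text{for all }I\subset\Sigma.\tag{4.3}$$

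*Step 3: the limit $n\to\infty$.* Let $g_n=F_k/|\Lambda_k|$. Then
$$\omega^{0,g_n}_{0e}=\sum_x\tau_{-x}\partial_{x,x+e}\,g_n=\frac1{|\Lambda_k|}\sum_{x:\ x,x+e\in\Lambda_k}E^{\Lambda_k-x}\omega_{0e}+B_n^++B_n^-.$$
Here $B_n^+=|\Lambda_k|^{-1}\sum_{x\in\Sigma}\tau_{-x}\partial_xF_k$, and $B_n^-$ is the analogous term from the opposite face. The first term tends to $\omega_{0e}$ in $L^2$ by martingale convergence. By (4.3), the terms $B_n^\pm$ are bounded in $L^2$.

We claim that every weak limit point $B$ of $B_n^+$ depends only on $w$. The function $B_n^+$ involves only occupation numbers in $\mathbb H=\{z\ne0:z_i\le0\}$. Fix distinct $y,z\in\mathbb H$. For all but $o(n^{d-1})$ sites $x\in\Sigma$, both $x+y$ and $x+z$ lie in $\Lambda_k$, and then
$$\|\partial_{yz}\tau_{-x}\partial_xF_k\|=\|\partial_xE^{\Lambda_k}\omega_{x+y,x+z}\|\le C|y-z|.$$
These sites contribute $O(1/n)$ to $\|\partial_{yz}B_n^+\|$. The others contribute $o(1)$, by (4.3). So $\partial_{yz}B=0$, and (4.2) gives $\|\partial_yB\|\le C\|\partial_zB\|$.

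Let $z\to\infty$ in $\mathbb H$. Then $\|\partial_zB\|\to0$, because $B$ is an $L^2$ limit of local functions. Thus $\partial_yB=0$ for every $y$, which proves the claim. The same argument applies to $B_n^-$.

A subsequence of $\omega^{0,g_n}$ therefore converges weakly to some $\omega'\in\mathcal E$, and Step 1 applies to $\omega'-\omega$. Hence $\omega\in\mathcal E$. ∎

### Pairing currents with cocycles

For $\omega\in\mathcal K_\theta$, define
$$\langle Gj_{xy},\omega\rangle_\theta=E_\theta[r_xr_y\,G\,\omega_{xy}].$$
This extends to a well-defined, shift-invariant linear functional on $\mathcal V$. Indeed, $\omega^{\beta,g}_{xy}=\sum_v\partial_{xy}f_v$ with $f_v=\tau_vg-(\beta\cdot v)\eta_v$, so (2.2) gives
$$\theta(1-\theta)\langle V,\omega^{\beta,g}\rangle_\theta=\sum_vE_\theta[Vf_v].\tag{4.4}$$
Thus $\langle V,\omega^{\beta,g}\rangle_\theta$ does not depend on how $V$ is written when $0<\theta<1$. The same follows at the endpoints by continuity, and for all $\omega$ by density.

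Rapid series are paired term by term, which is legitimate by (4.1). From (2.3) and shift invariance,
$$\langle\beta\cdot W-Lg,\,\omega\rangle_\theta=(\omega^{\beta,g},\omega)_\theta.\tag{4.5}$$

**Lemma 5 (slope).** For each $\theta\in[0,1]$ there is a linear map $p:\mathcal K_\theta\to\mathbb R^d$ with $p(\omega^{\beta,g})=\beta$ and $|p(\omega)|\le C\|\omega\|_\theta$. For every polynomial $P$,
$$\langle V_{P,i},\omega\rangle_\theta=P'(\theta)\,p_i(\omega).\tag{4.6}$$

*Proof.* Let $0<\theta<1$, $e=e_i$ and $\tilde H=H_{P,i}-P(\theta)$. By Lemma 1, $\tilde H$ has mean zero given $w$, and $E_\theta[\tilde Hf_v]$ decays exponentially in $|v|$.

Identity (4.4) extends to rapid series, since $\sum_v|\partial_{0y}f_v|=O(|y|)$. Using stationarity and $\tau_{-e}f_v=f_{v-e}-\beta_i\eta_{v-e}$, we get
$$\theta(1-\theta)\langle V_{P,i},\omega^{\beta,g}\rangle_\theta=\sum_vE_\theta\big[\tilde H\,(f_v-f_{v-e}+\beta_i\eta_{v-e})\big]=\beta_i\sum_vE_\theta[\tilde H\eta_v].$$

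For local $f$, differentiating the product measure gives
$$\sum_v\operatorname{Cov}_\theta(f,\eta_v\mid w)=\theta(1-\theta)\,\tfrac{d}{d\theta}E_\theta[f\mid w].$$
This extends to $H_{P,i}$ by the exponential approximation in Lemma 1. Hence $\langle V_{P,i},\omega^{\beta,g}\rangle_\theta=P'(\theta)\beta_i$. By continuity this also holds at $\theta=0$ and $\theta=1$.

Define $p_i(\omega)$ as $\langle V_{P,i},\omega\rangle_\theta$ for $P(\theta)=\theta$. The bound follows from (4.1), and (4.6) follows from Proposition 4. ∎

Define the symmetric matrix $S(\theta)$ by
$$\beta\cdot S(\theta)\beta=\inf_g\|\omega^{\beta,g}\|_\theta^2=\min\{\|\omega\|_\theta^2:\omega\in\mathcal K_\theta,\ p(\omega)=\beta\}.\tag{4.7}$$
The second equality holds because, by Proposition 4 and Lemma 5, every $\omega$ is a limit of cocycles $\omega^{p(\omega),g}$. Lemma 5 also gives $S\ge C^{-1}\mathrm{Id}$.

Call $\omega$ *harmonic* if it is orthogonal to every $\omega^{0,g}$. Let $\Pi$ be the orthogonal projection onto the harmonic cocycles. Then $\beta\cdot S\beta'=(\Pi\omega^{\beta,0},\Pi\omega^{\beta',0})_\theta$, and a harmonic $\omega$ equals $\Pi\omega^{p(\omega),0}$. By (4.5),
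$$\langle W_i,\omega\rangle_\theta=\big(S(\theta)p(\omega)\big)_i\qquad\text{for harmonic }\omega.\tag{4.8}$$

### A compactness lemma

Let
$$\Theta_n=\sum_{x\in\Lambda_n}\zeta_x\Big/\sum_{x\in\Lambda_n}s_x,\qquad\Theta=\limsup_n\Theta_n.$$
The function $\Theta$ is shift invariant and is unaffected by changing finitely many $\eta_x$. Under $P_\theta$ we have $\Theta_n\to\theta$ almost surely.

**Lemma 6.** Let $\rho$ be a probability measure on $[0,1]$, and let $\mu=\int P_\theta\,\rho(d\theta)$. Let $\ell_n$ be linear functionals on $\mathcal V$ such that $\ell_n(\tau_xV-V)\to0$ for all $x$ and $V$. Suppose that, whenever $y\in\Lambda_R$ and $G$ is local, $0y$-free and supported in $\Lambda_R$,
$$\sup_n|\ell_n(Gj_{0y})|\le KR\|G\|_\infty,\qquad\limsup_n|\ell_n(Gj_{0y})|\le K|y|\,\mu(G^2)^{1/2}.$$
Then there is a family $\omega=(\omega_{xy})$ of measurable functions on $\Omega$ such that

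- $\omega\in\mathcal K_\theta$ for $\rho$-a.e. $\theta$, and $\int\|\omega\|_\theta^2\,\rho(d\theta)\le CK^2$;
- along a subsequence, $\ell_n(V)\to\int\langle V,\omega\rangle_\theta\,\rho(d\theta)$ for all $V\in\mathcal V$ and all rapid series $V$, evaluated term by term.

*Proof.* The first bound, separability and a diagonal argument give a subsequence converging on $\mathcal V$ to a shift-invariant functional $\ell$. The same bound gives dominated convergence for rapid series.

Substituting $\Theta$ for $\theta$, regard $r_x$ as a function on $\Omega$. By the second bound and the Riesz representation theorem, there is a unique $xy$-free $\omega_{xy}\in L^2(\mu)$ with
$$\ell(Gj_{xy})=\mu(r_xr_y\,G\,\omega_{xy})\qquad\text{for all local $xy$-free }G.$$
Its norm is at most $CK|x-y|$. Uniqueness gives antisymmetry and stationarity.

It remains to check (3.1). Expanding the definition of $j$ shows that
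$$\xi_zj_{xy}+\xi_xj_{yz}+\xi_yj_{zx}=0=\zeta_zj_{xy}+\zeta_xj_{yz}+\zeta_yj_{zx}.$$
Multiply by a local $G$ that does not depend on $\eta_x,\eta_y,\eta_z$, and apply $\ell$. This gives
$$\mu\big((1-\Theta)\,r_xr_yr_z\,G\,(\omega^0_{xy}+\omega^0_{yz}+\omega^0_{zx})\big)=0=\mu\big(\Theta\,r_xr_yr_z\,G\,(\omega^1_{xy}+\omega^1_{yz}+\omega^1_{zx})\big).$$
Since $G$ is arbitrary, (3.1) holds $\mu$-a.s. These countably many almost sure identities then hold $P_\theta$-a.s. for $\rho$-a.e. $\theta$. ∎

### Proof of Theorem (a)

The function $\beta\cdot S\beta$ is an infimum of continuous functions of $\theta$, so it is upper semicontinuous.

For lower semicontinuity, let $\theta_n\to\theta$ in $[0,1]$ with $\beta\cdot S(\theta_n)\beta\to a^2$, where $a\ge0$. Choose local $g_n$ with $\|\omega^{\beta,g_n}\|_{\theta_n}\to a$. By (4.1), Lemma 6 applies to $\ell_n=\langle\cdot,\omega^{\beta,g_n}\rangle_{\theta_n}$ with $\rho=\delta_\theta$. It yields $\omega\in\mathcal K_\theta$, and (4.6) gives $p(\omega)=\beta$. By (4.5), for every local $g$,
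$$(\omega^{\beta,g},\omega)_\theta=\lim_n(\omega^{\beta,g},\omega^{\beta,g_n})_{\theta_n}\le a\,\|\omega^{\beta,g}\|_\theta.$$
Letting $\omega^{\beta,g}\to\omega$ gives $\|\omega\|_\theta\le a$. By (4.7), $\beta\cdot S(\theta)\beta\le a^2$. So $S$ is continuous on $[0,1]$.

It remains to verify that
$$D(\bar m(\theta))=S(\theta)/\bar m'(\theta)\qquad\text{for }0\le\theta\le1.\tag{4.9}$$
We have $F(\eta^{0,e})-F(\eta)=(\eta_e-\eta_0)\partial_{0e}F$ and
$$E_\theta[(\eta_e-\eta_0)^2\mid w]=\theta(1-\theta)(w_0+w_e)r_0r_e.$$
So $\sigma=\theta(1-\theta)S$ for $0<\theta<1$. Also $\lambda'=1/(\theta(1-\theta)\bar m')$. This proves (4.9) in the interior.

At $\theta=0$ or $1$, the configuration is empty or full. By (2.1), $\omega^{0,g}_{0e}=U-\tau_eU$ there, where $U(w)=\sum_v\partial_0\tau_vg$. Every local $U$ arises, from $g=U\eta_0$. At $\theta=0$ we have $r_x=1$ and $\bar m'=\mathbb Ew_0$, so (4.9) is (1.2). At $\theta=1$ we have $(w_0+w_e)r_0r_e=w_0^{-1}+w_e^{-1}$ and $\bar m'=\mathbb Ew_0^{-1}$, so (4.9) is (1.2) for $-\alpha$. ∎

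## 5. A dynamical estimate and local equilibrium

Fix an environment $w$ such that $\operatorname{Av}_{x\in[0,N)^d}\delta_{\tau_xw}\to\mathbb P$ weakly. By the ergodic theorem almost every $w$ has this property. We use no other property of $w$.

Extend the environment and configuration on $\mathbb T_N$ periodically, so that functions on $\Omega$ can be evaluated along the process. Write $\mathbf P,\mathbf E$ for the law and expectation of the process, with arbitrary initial distribution. Let $\mu_N$ be the law of the periodic pair $(w,\eta(t))$ shifted by $x$, where $x\in\mathbb T_N$ and $t\in[0,T]$ are uniform.

**Lemma 7.** Let $y\ne0$ modulo $N$. Let $G_x(t,\eta)$, $x\in\mathbb T_N$, be bounded, piecewise continuous in $t$, and independent of the coordinates $\eta_x,\eta_{x+y}$. Put
$$Y=\frac N{|y|}\int_0^T\operatorname*{Av}_xG_x\,j_{x,x+y}\,dt,\qquad Q=\int_0^T\operatorname*{Av}_xG_x^2\,dt.$$
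Then $\mathbf E|Y|\le C(\mathbf EQ)^{1/2}$. If $Q\le b^2$ for a constant $b>0$, then
$$\mathbf P\big(|Y|>(C+a)b\big)\le2e^{-aN^d}\qquad\text{for all }a>0.$$

*Proof.* Work in $L^2(\nu)$, where $\nu$ is the reversible product measure on $\mathbb T_N$ with $\theta=1/2$. For any $f$, factor $\partial_{x,x+y}(f^2)$ as a difference of squares. Then (2.2) gives
$$|\nu(G_xj_{x,x+y}f^2)|\le C\|G_xf\|\,\|\partial_{x,x+y}f\|.$$
By Lemma 2, Cauchy–Schwarz, (2.2) and (2.3),
$$\sum_x\|\partial_{x,x+y}f\|^2\le C|y|^2\sum_{x,i}\|\partial_{x,x+e_i}f\|^2\le C|y|^2\,\nu(-fLf).$$
So for a suitable $C_0$, the potential
$$\mathcal U_t=\sum_x\big(\pm N|y|^{-1}G_xj_{x,x+y}-C_0G_x^2\big)$$
satisfies $N^2L+\mathcal U_t\le0$ as a quadratic form.

The Feynman–Kac bound [KL, Appendix 1, §7] states that, for the process started from $\nu$,
$$\mathbf E_\nu\exp\int_0^T\mathcal U_t\,dt\le\exp\int_0^T\sup\operatorname{spec}(N^2L+\mathcal U_t)\,dt.$$
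Here the right side is at most $1$. Every initial law has density at most $e^{C_1N^d}$ with respect to $\nu$, where $C_1=\log(1+M)$. Replace $G$ by $\gamma G$, with $\gamma>0$, and apply Markov's inequality:
$$\mathbf P\big(\gamma|Y|>C_0\gamma^2Q+C_1+a\big)\le2e^{-aN^d}.$$
Taking $\gamma=1/b$ proves the second claim. Integrating over $a$ gives $\mathbf E|Y|\le C_0\gamma\,\mathbf EQ+(C_1+2)/\gamma$. Optimizing in $\gamma$ proves the first. ∎

For smooth $\varphi(t,u)$ and $V\in C(\Omega)$, set
$$I_N(\varphi,V)=N\int_0^T\operatorname*{Av}_x\varphi(t,x/N)\,\tau_xV\,dt.$$
Let $y\in\Lambda_R$, and let $G$ be local, $0y$-free and supported in $\Lambda_R$. Then
$$\mathbf E|I_N(\varphi,Gj_{0y})|\le C\|\varphi\|_\infty|y|\,\mu_N(G^2)^{1/2}\quad\text{if }N>2R,\tag{5.1}$$
$$\mathbf E|I_N(\varphi,Gj_{0y})|\le C\|\varphi\|_\infty R\,\|G\|_\infty\quad\text{for all }N.\tag{5.2}$$
The first bound is Lemma 7. It implies the second when $N>2R$, and the second is trivial when $N\le2R$.

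**Lemma 8 (one block).** Every weak limit point $\mu$ of $(\mu_N)$ has the form $\int P_\theta\,\rho(d\theta)$.

*Proof.* The measure $\mu$ is shift invariant and has $w$-marginal $\mathbb P$. By (5.1) with $\varphi=1$, it vanishes on $\mathcal V$. By the ergodic theorem, $\mu$-a.s. we have $\Theta_n\to\Theta$ and $\operatorname{Av}_{y\in\Lambda_n}s_y\to\bar s$ for some $\bar s\ge1/M$.

Let $G$ be local and not depend on $\eta_x$. Then $\mu(Gj_{xy})=0$ for all but finitely many $y$. Averaging over $y\in\Lambda_n$ and letting $n\to\infty$ gives
$$\mu\big(G\,\bar s\,[(1-\Theta)\zeta_x-\Theta\xi_x]\big)=0.$$
Neither $\bar s$ nor $\Theta$ depends on $\eta_x$. So the conditional probability $a$ that $\eta_x=1$, given $w$ and all other occupation numbers, satisfies $(1-\Theta)a/w_x=\Theta(1-a)$. That is,
$$a=\frac{\Theta w_x}{1-\Theta+\Theta w_x}.$$
Given $(w,\Theta)$, the $\eta_x$ are therefore independent with these means.

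Finally, for bounded measurable $\chi$, the function $\mu(\chi(\Theta)\mid w)$ is shift invariant, hence constant. So $\Theta$ is independent of $w$. Take $\rho$ to be its law. ∎

**Lemma 9 (replacement).** Suppose that, along a subsequence, $\mu_N\to\mu$ and $\pi^N$ converges in law to a continuous path $m(t,u)\,du$ with $0\le m\le1$. For $H\in C(\Omega)$, put $\hat H(\theta)=E_\theta H$. Then, jointly with $\pi^N$ and for any finite family of pairs $(\varphi,H)$,
$$\int_0^T\operatorname*{Av}_x\varphi(t,x/N)\,\tau_xH\,dt\ \Longrightarrow\ \int_0^T\!\!\int\varphi\,\hat H(\vartheta(m))\,du\,dt.$$

*Proof.* Write $[F]_n=\operatorname{Av}_{x\in\Lambda_n}\tau_xF$. By Lemma 8 and the ergodicity of $P_\theta$,
$$\lim_{n}\lim_N\mu_N\big|[H]_n-\hat H(\Theta_n)\big|=0.\tag{5.3}$$

Next let $\delta<1/4$ and $y\in\Lambda_{\delta N}$. The mean current between two blocks is
$$J=\operatorname*{Av}_{z\in\Lambda_n,\ z'\in y+\Lambda_n}j_{zz'}=[s_0]_n\cdot\tau_y[s_0]_n\cdot(\Theta_n-\tau_y\Theta_n).$$
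Let $J_{zz'}$ be $J$ with $\eta_z$ and $\eta_{z'}$ set to $0$. It is $zz'$-free and differs from $J$ by $O(n^{-d})$. So $J^2=\operatorname{Av}_{z,z'}J_{zz'}\,j_{zz'}+O(n^{-d})$. Applying (5.1) with $\varphi=1$ to each term gives
$$\limsup_N\sup_{y\in\Lambda_{\delta N}}\mu_N\big((\Theta_n-\tau_y\Theta_n)^2\big)\le C(n^{-d}+\delta).\tag{5.4}$$

Write $A\approx B$ if $\mu_N|A-B|\to0$ as $N\to\infty$, then $\delta\to0$, then $n\to\infty$. By (5.3) for $H=\eta_0$, and by (5.4),
$$[\eta_0]_{\delta N}\approx\operatorname*{Av}_{y\in\Lambda_{\delta N}}\tau_y[\eta_0]_n\approx\operatorname*{Av}_{y\in\Lambda_{\delta N}}\bar m(\tau_y\Theta_n)\approx\bar m(\Theta_n).$$
By (5.3) and uniform continuity, $[H]_n\approx\hat H(\vartheta([\eta_0]_{\delta N}))$.

Since $\varphi$ is smooth, we may replace $H$ in the statement by $[H]_n$, and then by $\hat H(\vartheta([\eta_0]_{\delta N}))$. Now $\tau_x[\eta_0]_{\delta N}$ is, up to $o(1)$, the mean density of $\pi^N_t$ on $x/N+[-\delta,\delta]^d$. Let $N\to\infty$ using the continuous mapping theorem. Then let $\delta\to0$ using Lebesgue's differentiation theorem. ∎

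## 6. The hydrodynamic limit

**Proposition 10 (Fick's law).** Fix $i$, and let $P_1,\dots,P_d$ be polynomials with $|P_k'-S_{ik}|\le\varepsilon$ on $[0,1]$. Then, for smooth $\varphi$,
$$\limsup_N\mathbf E\Big|I_N\Big(\varphi,\ W_i-\sum_kV_{P_k,k}\Big)\Big|\le C\|\varphi\|_\infty\,\varepsilon.$$

*Proof.* Let $Z_N$ be the sign of the random variable inside the absolute value, and define
$$\ell_N(V)=\mathbf E[Z_NI_N(\varphi,V)].$$
Pass to a subsequence that realizes the limsup and along which $\mu_N\to\mu$. By Lemma 8, $\mu=\int P_\theta\,\rho(d\theta)$.

Shifting $V$ by $x$ amounts to shifting $\varphi$ by $x/N$. So (5.2) gives $\ell_N(\tau_xV-V)=O(1/N)$. By (5.1) and (5.2), Lemma 6 applies with $K=C\|\varphi\|_\infty$. Let $\omega$ be the family it provides. We show that $\omega$ is harmonic for $\rho$-a.e. $\theta$.

For local $g$, apply Dynkin's formula to $N^{-1}\operatorname{Av}_x\varphi(t,x/N)\tau_xg$. This function and its time derivative are $O(1/N)$. Its jumps have size $O(N^{-d-1})$ and total rate $O(N^{d+2})$, so the martingale has variance $O(N^{-d})$. The remaining term is $I_N(\varphi,Lg)$, which therefore tends to $0$ in $L^1$. By (4.5),
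$$\int(\omega^{0,g},\omega)_\theta\,\rho(d\theta)=0\qquad\text{for every local }g.\tag{6.1}$$

To localize in $\theta$, take $g_n=\chi([\eta_0]_n)\,g$ with $\chi$ smooth. A nearest-neighbour exchange alters $[\eta_0]_n$ only across one of the $O(n^{d-1})$ boundary bonds of $\Lambda_n$, and then by $O(n^{-d})$. Hence, uniformly on $\Omega$,
$$\omega^{0,g_n}_{0e_k}=\chi([\eta_0]_n)\,\omega^{0,g}_{0e_k}+O(1/n).$$
Apply (6.1) to $g_n$ and let $n\to\infty$:
$$\int\chi(\bar m(\theta))\,(\omega^{0,g},\omega)_\theta\,\rho(d\theta)=0.$$
Since $\chi$ is arbitrary, $(\omega^{0,g},\omega)_\theta=0$ for $\rho$-a.e. $\theta$. Using a countable set of $g$ that is uniformly dense for each finite support, we conclude that $\omega$ is harmonic for $\rho$-a.e. $\theta$.

Now (4.8) and (4.6) give
$$\lim_N\ell_N\Big(W_i-\sum_kV_{P_k,k}\Big)=\sum_k\int\big(S_{ik}(\theta)-P_k'(\theta)\big)\,p_k(\omega)\,\rho(d\theta).$$
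This is at most $C\varepsilon\int\|\omega\|_\theta\,\rho(d\theta)\le CK\varepsilon$. ∎

### Proof of Theorem (c)

Write $\nabla_i=\partial/\partial u_i$ and $\nabla_i^N\varphi=N(\varphi(\cdot+e_i/N)-\varphi)$. Dynkin's formula reads
$$\pi^N_t(\varphi_t)-\pi_0^N(\varphi_0)-\int_0^t\pi^N_s(\partial_s\varphi_s)\,ds=A_t+\mathcal M_t,\tag{6.2}$$
where
$$A_t=N\sum_i\int_0^t\operatorname*{Av}_x\nabla^N_i\varphi(s,x/N)\,\tau_xW_i\,ds.$$
The martingale has jumps of size $O(N^{-d-1})$ at total rate $O(N^{d+2})$, so $\mathbf E\sup_t\mathcal M_t^2=O(N^{-d})$.

*Tightness.* Apply the tail bound of Lemma 7 with $G_x=\mathbf 1_{[s,t]}\,(w_x+w_{x+e_i})\,\nabla_i^N\varphi$. It gives
$$\mathbf E|A_t-A_s|^4\le C_\varphi|t-s|^2.$$
By Kolmogorov's criterion, $\pi^N(\varphi)$ is tight, with continuous limits, for every smooth $\varphi$. The measures of mass at most one form a compact set, so $\pi^N$ is tight. By exclusion, every limit is a continuous path $m(t,u)\,du$ with $0\le m\le1$, and it starts from $m_0$.

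Fix a subsequence along which $\pi^N$ converges in law and $\mu_N$ converges. Summation by parts and Lemmas 1 and 9 give, jointly with $\pi^N$,
$$I_N(\varphi,V_{P,k})=\int_0^T\operatorname*{Av}_x\nabla_k\varphi(t,x/N)\,\tau_xH_{P,k}\,dt+O(1/N)\ \Longrightarrow\ \int_0^T\!\!\int P(\vartheta(m))\,\nabla_k\varphi.\tag{6.3}$$

*Regularity.* Take $P(\theta)=\theta$ and $\|\varphi\|_{L^2([0,T]\times\mathbb T^d)}<1$. For each term $G_aj_{0y_a}$ of the rapid series $V_{P,k}$, the tail bound of Lemma 7 gives
$$\mathbf P\big(|I_N(\varphi,G_aj_{0y_a})|>CR_a\|G_a\|_\infty\big)\to0.$$
By (5.2), the tails of the series are small in $L^1$, uniformly in $N$. Hence $\mathbf P(|I_N(\varphi,V_{P,k})|>C)\to0$, with $C$ independent of $\varphi$.

By (6.3), $|\iint\vartheta(m)\nabla_k\varphi|\le C$ almost surely. Apply this to a countable $C^1$-dense family of such $\varphi$. It follows that $\vartheta(m)$, and therefore $m$, lies in $L^2(0,T;H^1)$ almost surely.

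*The equation.* Since $S$ is continuous, there are polynomials $P_{ik}$ with $P_{ik}(0)=0$ and $|P_{ik}'-S_{ik}|\le\varepsilon$. By (5.2), $A_T=\sum_iI_N(\nabla_i\varphi,W_i)+o(1)$ in $L^1$. Combining (6.2), Proposition 10, (6.3) and Fatou's lemma gives
$$\mathbf E\Big|\int m_T\varphi_T-\int m_0\varphi_0-\int_0^T\!\!\int\Big(m\,\partial_t\varphi+\sum_{i,k}P_{ik}(\vartheta(m))\,\nabla_i\nabla_k\varphi\Big)\Big|\le C_\varphi\,\varepsilon.$$
As $\varepsilon\to0$, (4.9) shows that, uniformly in $m$,
$$P_{ik}(\vartheta(m))\to\int_0^{\vartheta(m)}S_{ik}(\theta)\,d\theta=\int_0^mD_{ik}(a)\,da.$$
Integrate by parts once and use a countable dense family of test functions. Almost surely, $m$ satisfies the weak formulation at $t=T$. Cutting off $\varphi$ in time and using continuity of the path gives it for all $t\le T$.

Thus every limit point is concentrated on weak solutions of (1.3). Every $m_0$ is approximated by some sequence of initial laws, so weak solutions exist. The uniqueness proved in the next section completes the proof of (c). ∎

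## 7. Uniqueness: proof of Theorem (b)

We double the space variable, following [CP]. A weak solution lies in $L^2(0,T;H^1)$ and has time derivative in $L^2(0,T;H^{-1})$. It therefore belongs to $C([0,T];L^2)$, and the usual chain rule in time applies.

Let $m,\tilde m$ be weak solutions with the same initial value. Write $U=m(t,u)$ and $\tilde U=\tilde m(t,\tilde u)$, and let $R=D^{1/2}$, which is continuous. Let $\kappa=\kappa(u-\tilde u)\ge0$ be smooth. Let $\psi$ be smooth, even and convex, with $|\psi'|\le1$, with $\psi''$ supported in $[-\delta,\delta]$, and with $|\psi(a)-|a||\le\delta$.

Below, $\psi$ and its derivatives are evaluated at $U-\tilde U$ unless another argument is shown, and $\iint$ denotes integration in $(u,\tilde u)$. The equations give
$$\begin{aligned}\frac d{dt}\iint\kappa\psi={}&-\iint\kappa\psi''\big(|R(U)\nabla U|^2+|R(\tilde U)\nabla\tilde U|^2\big)\\&-\iint\psi'\,\nabla\kappa\cdot\big(D(U)\nabla U+D(\tilde U)\nabla\tilde U\big).\end{aligned}\tag{7.1}$$
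The first term on the right is at most $-2X$, where
$$X=\iint\kappa\psi''\;\nabla U\cdot R(U)R(\tilde U)\nabla\tilde U.$$

Define the matrices
$$B(a,b)=\Big(\int_b^a\psi''(s-b)R(s)\,ds\Big)R(b),\qquad\tilde B(a,b)=R(a)\int_b^a\psi''(a-s)R(s)\,ds.$$
They satisfy $\partial_aB=-\partial_b\tilde B=\psi''(a-b)R(a)R(b)$. Integrating by parts in $u$, or in $\tilde u$, gives
$$X=-\iint\nabla\kappa\cdot B(U,\tilde U)\nabla\tilde U=-\iint\nabla U\cdot\tilde B(U,\tilde U)\nabla\kappa.$$
By uniform continuity of $R$, as $\delta\to0$ and uniformly in $a,b\in[0,1]$,
$$B(a,b)=\psi'(a-b)D(b)+o(1),\qquad\tilde B(a,b)=\psi'(a-b)D(a)+o(1).$$

Use each expression for $X$ once. Then $-2X$ cancels the second term of (7.1), up to an error
$$o(1)\,\|\nabla\kappa\|_\infty\big(\|\nabla m_t\|_{L^1}+\|\nabla\tilde m_t\|_{L^1}\big).$$
Integrate in time and let $\delta\to0$:
$$\iint\kappa(u-\tilde u)\,|m_t(u)-\tilde m_t(\tilde u)|\le\iint\kappa(u-\tilde u)\,|m_0(u)-m_0(\tilde u)|.$$
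Letting $\kappa$ tend to the Dirac mass gives $m=\tilde m$.

Finally, define $\Psi$ on $[0,1]$ by $\Psi''(a)=1/(a(1-a)+\delta)$ and $\Psi(\tfrac12)=\Psi'(\tfrac12)=0$. Then $0\le\Psi\le\log2$, and the chain rule gives
$$\int_0^T\!\!\int\frac{\nabla m\cdot D(m)\nabla m}{m(1-m)+\delta}=\int\Psi(m_0)-\int\Psi(m_T)\le\log2.$$
Let $\delta\to0$ and use $D\ge C^{-1}\mathrm{Id}$. This proves the bound in (b). Since that bound implies $\nabla m\in L^2$, our weak solutions are exactly those of [Q]. ∎
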